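\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\begin{document}

\title{Hypersurfaces of odd dimension with smooth circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\geq 3$ be odd. We prove that there are only finitely many degrees for which a smooth hypersurface in $\mathbb{CP}^{n+1}$ admits a non-trivial smooth circle action. The same holds for complete intersections of codimension two and three. Both results come from a bound on the first Pontryagin class, which also applies to homotopy complex projective spaces.
\end{abstract}

\tableofcontents

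\section{Introduction}

Deciding which closed manifolds admit a non-trivial smooth action of the circle is a basic problem in the theory of transformation groups. For projective manifolds it cannot be read off from the complex structure. For example, Han, Li, Liu and Shen \cite{HLLS} recently constructed smooth circle actions on a simply connected Calabi--Yau threefold and on a simply connected threefold with ample canonical bundle, both having $b_2=2$.

Let $X_n(d_1,\ldots,d_r)\subset\mathbb{CP}^{n+r}$ be a smooth complete intersection of complex dimension $n$, where all $d_i\geq2$. Its diffeomorphism type depends only on $n$ and the multidegree. Dessai and Wiemeler asked which of these manifolds admit a non-trivial smooth circle action \cite[Question 1.1]{DW}, and gave the answer for $n\leq3$. For $n=3$ only the projective space and the quadric do.

In higher dimensions a first question is whether the list is finite for each $n$. For spin complete intersections with $n$ even it is, by the $\hat A$-vanishing theorem \cite{AH} and a computation of Brooks \cite{Br}. For $n$ odd the $\hat A$-genus is zero, and the finiteness theorems in the literature need a larger group. Dessai and Wiemeler proved finiteness for effective actions of a two-dimensional torus \cite[Theorem 1.4]{DW}. Their introduction also describes an earlier finiteness theorem for certain $Pin(2)$-actions, related to \cite{De}, and Kiwi's analysis of fixed point data for $n=5$, which settles the case of two-dimensional tori in that dimension. Our first result concerns the circle itself, and makes no assumption on the action. It is proved in Section \ref{applications}.

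\begin{mainthm}\label{thm:A}
Let $n\geq3$ be odd.
\begin{itemize}
\item[a).] There is a constant $C=C(n)$ such that if $X_n(d_1,\ldots,d_r)$ admits a non-trivial smooth circle action, then
$$\sum_{i=1}^r(d_i^2-1)\leq C\sqrt{d_1\cdots d_r}.$$
\item[b).] There are only finitely many multidegrees with $r\leq3$ for which such an action exists. In particular, a hypersurface in $\mathbb{CP}^{n+1}$ of sufficiently large degree admits no non-trivial smooth circle action.
\end{itemize}
\end{mainthm}

The proof uses very little of the topology of a complete intersection. Say that a closed connected spin$^c$ manifold $M$ of dimension $2n\geq4$ has \emph{projective type} if $b_1(M)=0$ and
$$H^{\mathrm{ev}}(M;\mathbb{Q})=\mathbb{Q}[x]/(x^{n+1}),$$
where $x\in H^2(M;\mathbb{Z})$ is a generator modulo torsion. Define $d\in\mathbb{Z}_{>0}$ and $\rho\in\mathbb{Q}$ by
$$d=\Big|\int_Mx^n\Big|,\qquad p_1(M)=\rho\,x^2\in H^4(M;\mathbb{Q}).$$
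The following estimate is proved in Section \ref{mainproof}.

\begin{mainthm}\label{thm:B}
For each $n\geq2$ there is a constant $C=C(n)$ with the following property. Let $M$ be a $2n$-manifold of projective type having a non-trivial smooth circle action whose fixed points are not all isolated. Then $|\rho|\leq C\sqrt d$.
\end{mainthm}

Theorem \ref{thm:B} is also related to Petrie's conjecture \cite{Pe}, which predicts that a homotopy $\mathbb{CP}^n$ with a non-trivial smooth circle action has the standard Pontryagin classes. The conjecture is known, for instance, when $n\leq4$ \cite{Dej,Ja}, when the fixed point set has at most four components (see \cite{Ma}), and for actions of tori of rank greater than $(n+1)/4$ \cite{DWi}. The case $d=1$ of Theorem \ref{thm:B} gives a restriction in every dimension.

\begin{mainthm}\label{thm:C}
Fix $n\geq2$. Consider the closed smooth manifolds with the integral cohomology ring of $\mathbb{CP}^n$ which have a non-trivial smooth circle action with a non-isolated fixed point. Their first Pontryagin classes take only finitely many values.
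\end{mainthm}

These results do not answer the question of Dessai and Wiemeler in full. The inequality in Theorem \ref{thm:A} does not imply finiteness when $r\geq4$, and we do not treat complete intersections of even complex dimension. The constants are effective, but we do not compute them.

Let us describe the proof of Theorem \ref{thm:B}. Lift the action to the line bundle with first Chern class $x$, and let $a_j$ be the weights of the lift at the fixed components. The equivariant first Pontryagin class is given by a quadratic polynomial $P$ with leading coefficient $\rho$. If $|\rho|$ is large, then the $a_j$ lie in two short intervals, on both of which $P$ is steep. At a fixed component of positive dimension, the slope of $P$ is $2\sum_w w\gamma_w$, where $\gamma_wx$ is the first Chern class of the part of the normal bundle with weight $w$. So it is enough to bound this sum.

The weights are not bounded in terms of $n$, and we divide them into large and small ones. The isotropy submanifold of a large weight contains exactly two fixed components. In Section \ref{localization} we use the Atiyah--Bott--Berline--Vergne (ABBV) localization formula to bound the Chern classes at one of the two. For the small weights we bound only the sum $\sum w\gamma_w$, and not its terms. Localization controls the sums of the $\gamma_w$ over residue classes modulo certain prime powers, and an arithmetic lemma shows that this suffices when the product of those prime powers is large. This step, carried out in Section \ref{clusters}, is the source of the dependence on $d$. One remaining configuration is excluded using the spin$^c$ Dirac operator.

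\section{Preliminaries}

We write $\alpha\lesssim\beta$, or $\alpha=O(\beta)$, if $|\alpha|\leq C\beta$ for a constant $C$ depending only on $n$. Cohomology has real coefficients unless stated otherwise.

\subsection{Circle actions on manifolds of projective type}

Let $M$ be a $2n$-manifold of projective type with a non-trivial smooth $S^1$-action. Since $b_1(M)=0$, the action lifts to every complex line bundle over $M$ \cite{HY}. Fix a lift to the line bundle with first Chern class $x$, and let $\tilde x\in H^2_{S^1}(M)$ be its equivariant first Chern class. On a fixed component $F_j$ we have $\tilde x|_{F_j}=x+a_jt$, where $a_j\in\mathbb{Z}$ and $t$ is the generator of $H^2(BS^1;\mathbb{Z})$.

\begin{proposition}\cite[Proposition 4.3]{DW}\label{structure}
Write $\dim F_j=2n_j$. Then $H^{\mathrm{ev}}(F_j)=\mathbb{R}[x]/(x^{n_j+1})$, the integers $a_j$ are pairwise distinct, and $\sum_j(n_j+1)=n+1$.
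\end{proposition}

In particular there are at least two fixed components. Set
$$D=\max_{i,j}|a_i-a_j|,\qquad y_j=y(F_j)=\Big|\int_{F_j}x^{n_j}\Big|\in\mathbb{Z}_{>0}.$$

The normal bundle of a fixed component $F$ is a sum of complex bundles $N_w$, where $w>0$ and $S^1$ acts on $N_w$ with weight $w$. The \emph{weights at $F$} are the $w$ with $N_w\neq0$, and the \emph{multiplicity} $\mu_w$ is the rank of $N_w$. If $\dim F>0$, define $\gamma_w=\gamma_w(F)$ by
$$c_1(N_w)=\gamma_wx,\qquad\text{and put}\qquad\gamma_{-w}=-\gamma_w.$$

An \emph{isotropy submanifold} is a component of $M^{\mathbb{Z}_m}$, for some $m\geq1$, which contains a fixed point. The component of $M^{\mathbb{Z}_m}$ containing $F$ is denoted $B_m(F)$. The normal bundle of $F$ in $B_m(F)$ is the sum of the $N_w$ with $m\mid w$. If $F_j\subset B_m(F_i)$, then $a_i\equiv a_j \bmod m$.

\begin{lemma}\label{orientable}
Every isotropy submanifold $B$ is orientable.
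\end{lemma}
\begin{proof}
Since $M$ is spin$^c$, there is a line bundle $K$ with $c_1(K)\equiv w_2(M)\bmod2$. Lift the action to $K$. Then the sphere bundle $S(K\oplus\mathbb{R})$ is a closed spin manifold with a circle action, so the fixed set of $\mathbb{Z}_m$ in it is orientable \cite{Ed}, \cite[Lemma 10.1]{BT}. If $B$ is a component of $M^{\mathbb{Z}_m}$, then this fixed set has a component which is either a copy of $B$ or an oriented $S^2$-bundle over $B$.
\end{proof}

Let $B$ be a component of $M^{\mathbb{Z}_m}$, let $F\subset B$ be a fixed component, and let $\theta\in H^2_{S^1}(B)$. We write $\theta|_F=\lambda x+\theta(F)t$, and call $\lambda$ the \emph{slope} of $\theta$ at $F$. If $F$ is a point the slope is taken to be $0$. The classes we need come from the decomposition
$$(TM\otimes\mathbb{C})|_B=\bigoplus_{s\in\mathbb{Z}/m}V_s$$
according to the characters of $\mathbb{Z}_m$. Put $\theta_s=c_1^{S^1}(V_s)$. Over $F$ we have $TM\otimes\mathbb{C}=(TF\otimes\mathbb{C})\oplus\bigoplus_w(N_w\oplus\overline{N}_w)$. Hence
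\begin{equation}\label{thetavalue}
\sum_s|\theta_s(F)|\leq2\sum_w\mu_ww,
\end{equation}
and if $\dim F>0$, then the slope of $\theta_s$ at $F$ is
\begin{equation}\label{thetaslope}
\sum_{u\equiv s\bmod m}\gamma_u ,
\end{equation}
where $u$ runs over the weights at $F$ and their negatives.

\subsection{A lemma on residue classes}

\begin{lemma}\label{arithmetic}
There is a constant $A=A(n)$ with the following property. Let $T>0$, and let $U$ be a set of at most $n$ positive integers, each at most $T$. For $u\in U$ let $\gamma_u\in\mathbb{R}$ and $\gamma_{-u}=-\gamma_u$. Let $\mathcal{Q}$ be a finite set of positive integers whose least common multiple is greater than $AT$. If
$$\Big|\sum_{u\in\pm U,\;u\equiv s\bmod q}\gamma_u\Big|\leq\Lambda\qquad\text{for all }q\in\mathcal{Q}\text{ and }s\in\mathbb{Z},$$
then $\big|\sum_{u\in U}u\gamma_u\big|\leq A\Lambda T$.
\end{lemma}
\begin{proof}
The sums in the hypothesis are linear forms $\ell_{q,s}$ on $\mathbb{R}^U$ with coefficients in $\{0,1,-1\}$. Let $R$ be the matrix whose rows are the distinct forms among them. For given $n$ there are only finitely many possibilities for $R$. So we may choose $A$, depending only on $n$, such that $\ker R$ is spanned by integer vectors $\kappa$ with $2\|\kappa\|_1\leq A$, and such that for every $\gamma\in\mathbb{R}^U$ there is $\gamma^0\in\ker R$ with $\|\gamma-\gamma^0\|_1\leq A\|R\gamma\|_\infty$.

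Let $\kappa$ be one of these integer vectors, and put $\kappa_{-u}=-\kappa_u$. For every $q\in\mathcal{Q}$,
$$2\sum_{u\in U}u\kappa_u=\sum_{u\in\pm U}u\kappa_u\equiv\sum_{s=0}^{q-1}s\,\ell_{q,s}(\kappa)=0\pmod q.$$
The left hand side has absolute value at most $AT$, so it is zero. Therefore the form $\sum u\gamma_u$ vanishes on $\ker R$, and
$$\Big|\sum_{u\in U}u\gamma_u\Big|=\Big|\sum_{u\in U}u(\gamma_u-\gamma_u^0)\Big|\leq A\Lambda T.\qedhere$$
\end{proof}

\section{Localization on isotropy submanifolds}\label{localization}

The restriction to $F_j$ of an equivariant class of even degree is a polynomial in $x$ and $t$. Setting $t=1$ and $x=z-a_j$, we regard it as an element of $\mathbb{R}[z]/(z-a_j)^{n_j+1}$. With this convention $\tilde x$ restricts to $z$ on every fixed component.

\subsection{The excess of an isotropy submanifold}

Let $B$ be an isotropy submanifold of dimension $2k$, oriented using Lemma \ref{orientable}. Define
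$$Q_B(z)=\prod_{F_j\subset B}(z-a_j)^{n_j+1},\qquad\varepsilon(B)=\deg Q_B-k-1.$$
We call $\varepsilon(B)$ the \emph{excess} of $B$. For $F_j\subset B$, let $e_j(z)$ be the equivariant Euler class of the normal bundle of $F_j$ in $B$. It is represented by a polynomial of degree at most $k-n_j$, and
\begin{equation}\label{euler}
e_j(a_j)=\prod_ww^{\mu_w},\qquad\frac{d\log e_j}{dz}(a_j)=\sum_w\frac{\gamma_w}{w}\quad\text{if }n_j>0.
\end{equation}
Here $w$ runs over the weights at $F_j$ which are tangent to $B$.

\begin{lemma}\label{residue}
Let $B$ be an isotropy submanifold of dimension $2k$.
\begin{itemize}
\item[a).] $\varepsilon(B)\geq0$, and there is a polynomial $g$ of degree at most $\varepsilon(B)$ such that for all $F_j\subset B$,
\begin{equation}\label{congruence}
g\,e_j\equiv\pm y_j\frac{Q_B}{(z-a_j)^{n_j+1}}\mod(z-a_j)^{n_j+1}.
\end{equation}
In particular $g(a_j)\neq0$. If $\varepsilon(B)=0$, then $g=\int_Bx^k$.
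\item[b).] Suppose that $\varepsilon(B)=0$, and let $\theta\in H^{2l}_{S^1}(B)$ with $l\leq k$. Then a single polynomial of degree at most $l$ represents the restriction of $\theta$ to every $F_j\subset B$. Its coefficient of $z^l$ is $\int_B\theta x^{k-l}/\int_Bx^k$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $g/Q_B$ be the sum, over $F_j\subset B$, of the principal parts at $a_j$ of the rational functions
$$\frac{\pm y_j}{e_j(z)(z-a_j)^{n_j+1}}.$$
The sign is that of $\int_{F_j}x^{n_j}$, for the orientation induced by $B$ and the complex structure of the normal bundle. This gives (\ref{congruence}), and so $g(a_j)\neq0$.

If the restrictions of an equivariant class to the $F_j$ are represented by a polynomial $f$, then the ABBV formula \cite{AB,BV} says that its integral over $B$ is the sum of the residues of $fg/Q_B$ at the $a_j$. The integral of $\tilde x^i$ is zero for $i<k$. So at infinity
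$$\frac{g}{Q_B}=\Big(\int_Bx^k\Big)z^{-k-1}+\text{lower order terms}.$$
As $g\neq0$, this proves a).

For b), the Chinese remainder theorem gives a polynomial $f$ of degree at most $k$ representing the restrictions of $\theta$. If $\deg f>l$, then $\theta\tilde x^{k-\deg f}$ has degree less than $2k$, so its integral is zero. But the corresponding sum of residues is the non-zero constant $g$ times the leading coefficient of $f$. Hence $\deg f\leq l$, and integrating $\theta\tilde x^{k-l}$ gives the last claim.
\end{proof}

\begin{lemma}\label{global}
The following hold.
\begin{itemize}
\item[a).] If $w$ is a weight at $F$, then $B_w(F)$ contains a fixed component other than $F$. In particular $w\leq D$.
\item[b).] The weights at $F_i$ satisfy
$$d\prod_ww^{\mu_w}=y_i\prod_{j\neq i}|a_i-a_j|^{n_j+1}.$$
\item[c).] There is a polynomial $P(z)=\rho z^2+\ldots$ of degree at most $2$ such that at each $F_j$,
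$$P(a_j)=\sum_w\mu_ww^2,\qquad P'(a_j)=2\sum_ww\gamma_w\quad\text{if }n_j>0.$$
\end{itemize}
\end{lemma}
\begin{proof}
We have $\dim B_w(F)>\dim F$. If $F$ were the only fixed component in $B_w(F)$, the excess would be negative. So $w$ divides a non-zero difference $a_i-a_j$, proving a).

By Proposition \ref{structure}, $\varepsilon(M)=0$. Evaluating (\ref{congruence}) at $a_i$ gives b). For c), apply Lemma \ref{residue} b) to the equivariant first Pontryagin class of $M$. Its restriction to $F_j$ is $p_1(F_j)+\sum(wt+\xi)^2$, where the sum is over all $w$ and all Chern roots $\xi$ of $N_w$.
\end{proof}

\subsection{Isotropy submanifolds with two fixed components}

The next proposition allows the excess to be positive. Factorisations of equivariant Euler classes similar to the one in its proof were used by Li and Tolman \cite{LT} for Hamiltonian actions with two fixed components.

\begin{proposition}\label{two}
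Let $B$ be an isotropy submanifold containing exactly two fixed components $F_1,F_2$, and suppose that $n_1>0$. Write $\varepsilon=\varepsilon(B)$. Put $\tau=0$ if $\varepsilon=0$, and $\tau=(y_2/y_1)^{1/\varepsilon}$ if $\varepsilon>0$.
\begin{itemize}
\item[a).] If $\varepsilon>0$, then $n_1=n_2$.
\item[b).] Summing over the weights at $F_1$ which are tangent to $B$,
$$\Big|\sum_w\frac{\gamma_w(F_1)}{w}\Big|\leq\frac{n(1+\tau)}{|a_1-a_2|}.$$
\item[c).] There is a real number $\sigma$ with $|\sigma|\leq\tau$ such that for every $\theta\in H^2_{S^1}(B)$, the slopes $\lambda_1,\lambda_2$ of $\theta$ at $F_1,F_2$ satisfy
$$\lambda_1=\sigma\lambda_2+(1-\sigma)\frac{\theta(F_1)-\theta(F_2)}{a_1-a_2}.$$
\end{itemize}
\end{proposition}
\begin{proof}
Let $c\geq1$ be the complex rank of the normal bundle of $F_1$ in $B$, so that $c+\varepsilon=n_2+1$. Let $g$ be as in Lemma \ref{residue}.

If $\varepsilon=0$, then $g$ is constant. By (\ref{euler}) and (\ref{congruence}) the sum in b) equals $c/(a_1-a_2)$, and c) holds with $\sigma=0$ by Lemma \ref{residue} b). From now on let $\varepsilon>0$.

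The polynomial $ge_1$ has degree at most $n_2+1$, and is congruent to $\pm y_1(z-a_2)^{n_2+1}$ modulo $(z-a_1)^{n_1+1}$. If $n_2<n_1$, this congruence is an equality. Then $\deg g=\varepsilon>0$ and $g(a_2)=0$, contradicting Lemma \ref{residue}. The same argument at $F_2$ excludes $n_1<n_2$. This proves a). Write $\nu=n_1=n_2$.

Next we show that the weights tangent to $B$ are the same at $F_1$ and $F_2$, with multiplicities. Suppose that $m$ divides one of these weights, at either component. The component of $B^{\mathbb{Z}_m}$ through that fixed component is an isotropy submanifold of larger dimension. Its excess is non-negative, so it contains both $F_1$ and $F_2$. Since $n_1=n_2$, the number of weights tangent to $B$ and divisible by $m$ is therefore the same at $F_1$ and $F_2$, for every $m$. These numbers determine the multiplicities. It follows that $e_1(a_1)=e_2(a_2)$, and (\ref{congruence}) gives
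\begin{equation}\label{ratio}
|g(a_1)/g(a_2)|=y_1/y_2.
\end{equation}

By (\ref{congruence}) there is a constant $\beta$ with
$$ge_1=\pm y_1(z-a_2)^{\nu+1}+\beta(z-a_1)^{\nu+1}.$$
Put $\zeta=(z-a_1)/(z-a_2)$. Then $\hat g=g/(z-a_2)^\varepsilon$ and $\hat e=e_1/(z-a_2)^c$ are polynomials in $\zeta$, of degrees at most $\varepsilon$ and $c$, and
$$\hat g(\zeta)\,\hat e(\zeta)=\pm y_1+\beta\zeta^{\nu+1}.$$
The constant term of $\hat g$ is $g(a_1)/(a_1-a_2)^\varepsilon$, and its coefficient of $\zeta^\varepsilon$ is $g(a_2)/(a_2-a_1)^\varepsilon\neq0$. So $\beta\neq0$, the polynomial $\hat e$ has degree $c$, and all roots of $\hat g\hat e$ have the same absolute value. By (\ref{ratio}) this absolute value is $1/\tau$. If $\zeta_1,\ldots,\zeta_c$ are the roots of $\hat e$, then
\begin{equation}\label{logderivative}
\sum_w\frac{\gamma_w(F_1)}{w}=\frac{d\log e_1}{dz}(a_1)=\frac{1}{a_1-a_2}\sum_{i=1}^c\Big(1-\frac1{\zeta_i}\Big),
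\end{equation}
which proves b).

For c), consider the class $\eta=\theta-\theta(F_2)t-\lambda_2(\tilde x-a_2t)$. It vanishes on $F_2$. At $F_1$ it has slope $\lambda_1-\lambda_2$, and
$$\eta(F_1)=\theta(F_1)-\theta(F_2)-\lambda_2(a_1-a_2).$$
The class $\eta(\tilde x-a_1t)^{\nu-1}$ has degree $2\nu<\dim B$. Its integral is zero, so the ABBV formula gives
\begin{equation}\label{test}
\lambda_1-\lambda_2=\eta(F_1)\,\frac{d\log e_1}{dz}(a_1).
\end{equation}
If $c=1$, then (\ref{logderivative}) and (\ref{test}) give c) with $\sigma=1/\zeta_1$. If $c\geq2$, then $\eta(\tilde x-a_1t)^\nu$ also has degree less than $\dim B$, and integrating it gives $\eta(F_1)=0$. Together with (\ref{test}), this gives c) with $\sigma=0$.
\end{proof}

\section{Actions with large first Pontryagin class}\label{clusters}

Throughout this section we assume that
\begin{equation}\label{assumption}
|\rho|\geq8(n+1)^2\qquad\text{and}\qquad\rho^2>2^{n(n+1)+4}n^2A\,d,
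\end{equation}
where $A$ is the constant of Lemma \ref{arithmetic}. Put $\delta=2nD/|\rho|$, so that $\delta\leq D/4$. Let $z_0$ be the critical point of the polynomial $P$ of Lemma \ref{global}.

\subsection{The two clusters}

Divide the fixed components into two \emph{clusters}, according to whether $a_j<z_0$ or $a_j\geq z_0$.

\begin{lemma}\label{twoclusters}
Both clusters are non-empty, and $|a_j-z_0|\geq D/4$ for all $j$. If $F_i$ and $F_j$ are in the same cluster, then $|a_i-a_j|\leq\delta$. Otherwise $|a_i-a_j|\geq D/2$.
\end{lemma}
\begin{proof}
Let $R=\max_j|a_j-z_0|$, so that $R\geq D/2$. By Lemma \ref{global}, $0<P(a_j)\leq nD^2$ for all $j$. Therefore $|\rho|(R^2-|a_j-z_0|^2)\leq nD^2$, and
$$0\leq R-|a_j-z_0|\leq\frac{nD^2}{|\rho|R}\leq\delta.$$
This gives the three inequalities. Since $\delta<D$, neither cluster contains all of the fixed components.
\end{proof}

At most $n(n+1)$ integers occur as weights of the action. So we may fix a number $T$ with
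$$\delta\leq T\leq2^{n(n+1)}\delta$$
such that no weight lies in $(T,2T]$. Call a weight \emph{small} if it is at most $T$, and \emph{large} if it is greater than $2T$. For a fixed component $F$ of positive dimension, define
$$S(F)=\sum_{w\text{ small}}w\gamma_w(F).$$

\subsection{Large weights}

Let $F$ be a fixed component of positive dimension, and let $w$ be a large weight at $F$. As $w>\delta$, the submanifold $B=B_w(F)$ contains at most one fixed component from each cluster. By Lemma \ref{global} a), it contains exactly one fixed component $F'\neq F$, which lies in the other cluster. We call $F'$ the \emph{partner} of $F$ along $w$.

Let $\tau(F,w)$ be the number $\tau$ of Proposition \ref{two} for $B$, with $(F_1,F_2)=(F,F')$. Let $\tau(F)$ be the maximum of $1$ and all the $\tau(F,w)$. By Proposition \ref{two} a),
\begin{equation}\label{partner}
\tau(F,w)>1\quad\Longrightarrow\quad\dim F'=\dim F\ \text{ and }\ y(F')>y(F).
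\end{equation}

\begin{lemma}\label{large}
Let $F$ be a fixed component of positive dimension. Then $|\gamma_w(F)|\lesssim\tau(F)$ for every large weight $w$ at $F$, and
$$|\rho|\lesssim\tau(F)+|S(F)|/D.$$
\end{lemma}
\begin{proof}
By Proposition \ref{two} b) and Lemma \ref{twoclusters}, for every large $w$,
$$\Big|\sum_{u}\frac{\gamma_u}{u}\Big|\lesssim\frac{\tau(F)}{D},$$
where $u$ runs over the weights at $F$ divisible by $w$. All such $u$ are large, and there are at most $n$ weights at $F$. Descending induction on $w$ gives $|\gamma_w|/w\lesssim\tau(F)/D$. Since $w\leq D$, the first claim follows.

Let $F=F_j$. By Lemma \ref{global} c) and Lemma \ref{twoclusters},
\begin{equation}\label{steep}
\Big|\sum_ww\gamma_w\Big|=|\rho|\,|a_j-z_0|\geq|\rho|D/4.
\end{equation}
The large weights contribute $O(\tau(F)D)$ to the sum, and the small ones contribute $S(F)$.
\end{proof}

\subsection{Small weights}

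The integers $h(m)$ in the next proof are the multiplicities of the cyclotomic factors of the rational function $\prod_j(1-t^{|a_0-a_j|})^{n_j+1}/\prod_w(1-t^w)^{\mu_w}$. For homotopy complex projective spaces this function was introduced by Petrie \cite{Pe}.

\begin{proposition}\label{small}
Let $F$ be a fixed component of positive dimension. Suppose that the cluster not containing $F$ has at least two fixed components. Then $|S(F)|\lesssim\tau(F)T$.
\end{proposition}
\begin{proof}
Number the components so that $F=F_0$. For $m\geq1$ define
$$h(m)=\sum_{j\neq0,\;m\mid a_0-a_j}(n_j+1)\;-\sum_{m\mid w}\mu_w,$$
where $w$ runs over the weights at $F$. By the definition of the excess,
$$h(m)=\varepsilon(B_m(F))+\sum_{F_j\not\subset B_m(F),\;m\mid a_0-a_j}(n_j+1).$$
So $h(m)\geq0$. Moreover, if $h(m)=0$, then $B_m(F)$ has excess zero and contains every $F_j$ with $m\mid a_0-a_j$. Note that $h(1)=0$. Taking $p$-adic valuations in Lemma \ref{global} b) gives, for every prime $p$,
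\begin{equation}\label{valuation}
\sum_{i\geq1}h(p^i)=v_p(d)-v_p(y_0)\leq v_p(d).
\end{equation}

Let $L$ be the least common multiple of the integers $|a_0-a_j|$, for $F_j$ in the cluster not containing $F$. There are at least two such integers. Each is at least $D/2$, and any two of them are distinct and differ by at most $\delta$. Hence
$$L\geq\frac{D^2}{4\delta}=\frac{\rho^2\delta}{16n^2}.$$
By (\ref{valuation}), for each prime $p\mid L$ there is $i\geq0$ with $v_p(L)-v_p(d)\leq i\leq v_p(L)$ and $h(p^i)=0$. Let $\mathcal{Q}$ consist of one such $p^i$ for each $p$. The least common multiple of $\mathcal{Q}$ is at least $L/d$, which is greater than $AT$ by (\ref{assumption}).

Let $q\in\mathcal{Q}$. Then $q\mid a_0-a_j$ for some $F_j$ in the other cluster. So $B_q(F)$ contains $F_j$ and has excess zero. By Lemma \ref{residue} b), the slope at $F$ of each class $\theta_s\in H^2_{S^1}(B_q(F))$ equals $(\theta_s(F)-\theta_s(F_j))/(a_0-a_j)$. This is $O(1)$ by (\ref{thetavalue}), because all weights are at most $D$ and $|a_0-a_j|\geq D/2$.

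The same slope is given by (\ref{thetaslope}), where the large weights contribute $O(\tau(F))$ by Lemma \ref{large}. Therefore the set $U$ of small weights at $F$ satisfies the hypothesis of Lemma \ref{arithmetic} with $\Lambda\lesssim\tau(F)$, and the result follows.
\end{proof}

\subsection{A cluster consisting of one point}

The following argument is a variant of the vanishing arguments of Atiyah--Hirzebruch \cite{AH} and Hattori \cite{Ha}. In our situation one fixed point contributes to the index, and we estimate its contribution.

\begin{proposition}\label{point}
If one of the clusters consists of a single isolated fixed point, then $|\rho|\lesssim1$.
\end{proposition}
\begin{proof}
Let $F_0$ be this point. After replacing $x$ with $-x$ if necessary, $a_0<z_0$. Among the $a_j$ with $j\neq0$, let $a_*$ be one at which $P$ is smallest. Let $\Sigma_j=\sum_w\mu_ww$ be the sum of the weights at $F_j$. For $j\neq0$, Lemmas \ref{global} and \ref{twoclusters} give
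$$\Sigma_j^2\geq P(a_j)>P(a_j)-P(a_*)\geq\tfrac12|\rho|D\,|a_j-a_*|\geq\tfrac12|\rho|\,|a_j-a_*|^2.$$
So by (\ref{assumption}),
\begin{equation}\label{invisible}
\Sigma_j>2(n+1)|a_j-a_*|\qquad\text{for }j\neq0.
\end{equation}

Twisting a spin$^c$ structure by a line bundle changes its first Chern class by twice the class of that bundle. So there is $\kappa_0\in\{0,\frac12\}$ such that, for each $\kappa\in\{\kappa_0,\kappa_0+1,\ldots,\kappa_0+n\}$, there is a spin$^c$ structure with real first Chern class $2\kappa x$. The action lifts to the determinant line bundle, so the double cover of the circle acts on the spin$^c$ structure. The equivariant first Chern class of the determinant differs from $2\kappa\tilde x$ by a multiple of $t$. By the Lefschetz formula \cite{AS}, the character of the index of the Dirac operator, multiplied by a suitable power of the variable $v$, is
$$I_\kappa(v)=\sum_j\pm v^{\kappa(a_j-a_*)}\int_{F_j}\frac{e^{\kappa x}\hat A(F_j)}{\prod\big(v^{w/2}e^{\xi/2}-v^{-w/2}e^{-\xi/2}\big)}.$$
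The product is over the weights $w$ at $F_j$ and the Chern roots $\xi$ of $N_w$, and we take $v>0$. The function $I_\kappa$ is a finite linear combination of real powers of $v$, and $I_\kappa(1)=\int_Me^{\kappa x}\hat A(M)$.

By (\ref{invisible}), each term with $j\neq0$ tends to zero both as $v\to0$ and as $v\to\infty$. The term with $j=0$ tends to zero as $v\to\infty$, because $a_0<a_*$. So only negative powers of $v$ occur in $I_\kappa$, and $I_\kappa$ is the part with negative exponents of the expansion at $v=0$ of the term with $j=0$. If $w_1,\ldots,w_n$ are the weights at $F_0$, listed with multiplicity, this expansion is
$$\pm\sum_{m_1,\ldots,m_n\geq0}v^{\,\kappa(a_0-a_*)+\sum_i(m_i+\frac12)w_i}.$$
A negative exponent requires $(m_i+\frac12)w_i<\kappa D$ for each $i$, and this holds for at most $2\kappa D/w_i$ values of $m_i$. By Lemma \ref{global} b) and Lemma \ref{twoclusters}, $d\prod_iw_i\geq(D/2)^n$. Therefore
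$$|I_\kappa(1)|\leq\frac{(2\kappa D)^n}{w_1\cdots w_n}\leq(4\kappa)^nd.$$
We have shown that the polynomial
$$\frac{\int_Me^{\kappa x}\hat A(M)}{\int_Mx^n}=\frac{\kappa^n}{n!}-\frac{\rho\,\kappa^{n-2}}{24\,(n-2)!}+\ldots$$
is $O(1)$ at the $n+1$ points $\kappa_0,\ldots,\kappa_0+n$. By interpolation all of its coefficients are $O(1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{mainproof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If (\ref{assumption}) fails, then $|\rho|\lesssim\sqrt d$. So it is enough to assume (\ref{assumption}) and prove that $|\rho|\lesssim1$. As $T\lesssim D$, Lemma \ref{large} shows that this holds as soon as some fixed component $F$ of positive dimension satisfies
\begin{equation}\label{goal}
\tau(F)=1\qquad\text{and}\qquad|S(F)|\lesssim T.
\end{equation}

Among the fixed components of positive dimension, choose $F$ with $y(F)$ maximal. By (\ref{partner}), $\tau(F)=1$. If the cluster not containing $F$ has at least two fixed components, then Proposition \ref{small} gives (\ref{goal}). So suppose that this cluster consists of a single fixed component $E$. There are three cases.

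\textbf{Case 1: $E$ is a point.} Then $|\rho|\lesssim1$ by Proposition \ref{point}.

\textbf{Case 2: $E$ and $F$ are the only fixed components.} For every weight $w$ at $F$, large or small, $B_w(F)$ contains exactly the fixed components $F$ and $E$. Proposition \ref{two} applies to it, with $\tau\leq1$ by part a) of that proposition and the choice of $F$. The induction in the proof of Lemma \ref{large} now gives $|\gamma_w(F)|\lesssim1$ for all $w$. Then $|\rho|\lesssim1$ by (\ref{steep}).

\textbf{Case 3: $\dim E>0$, and the cluster of $F$ has at least two fixed components.} Proposition \ref{small} applies to $E$, so
\begin{equation}\label{atE}
|S(E)|\lesssim\tau(E)T.
\end{equation}
If $\tau(E)=1$, then $E$ satisfies (\ref{goal}). Otherwise $\tau(E)=\tau(E,w)>1$ for some large weight $w$ at $E$. Let $G$ be the partner of $E$ along $w$. By (\ref{partner}), $\dim G>0$ and $y(G)>y(E)$. The partner of $G$ along any large weight is $E$, since $E$ is alone in its cluster. So $\tau(G)=1$, again by (\ref{partner}). It remains to show that $|S(G)|\lesssim T$.

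On $B=B_w(E)$, consider the classes $\theta_s$ associated to the characters of $\mathbb{Z}_w$, and put
$$\theta=\sum_{1\leq s\leq T}s\,\theta_s.$$
Let $\lambda_G$ and $\lambda_E$ be the slopes of $\theta$ at $G$ and $E$. Since $w>2T$, the residue modulo $w$ of a small weight $u$ is $u$ itself, while the residue of $-u$ is not in $[1,T]$. So (\ref{thetaslope}), Lemma \ref{large} and (\ref{atE}) give
$$\lambda_G=S(G)+O(T),\qquad\lambda_E=S(E)+O(\tau(E)T)=O(\tau(E)T).$$
By (\ref{thetavalue}), both $\theta(G)$ and $\theta(E)$ are $O(TD)$.

Now apply Proposition \ref{two} c) to $B$ with $(F_1,F_2)=(G,E)$. For this ordering $\tau=1/\tau(E)$, and $|a_1-a_2|\geq D/2$. Hence
$$|\lambda_G|\lesssim\frac{|\lambda_E|}{\tau(E)}+T\lesssim T.$$
Therefore $G$ satisfies (\ref{goal}), and the proof is complete.
\end{proof}

\section{Complete intersections and cohomology projective spaces}\label{applications}

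\subsection{Proof of Theorem \ref{thm:A}}

\begin{proof}
Let $X=X_n(d_1,\ldots,d_r)$ with $n\geq3$ odd, and let $x$ be the hyperplane class. By the Lefschetz hyperplane theorem and Poincar\'e duality, $X$ is simply connected, $x$ generates $H^2(X;\mathbb{Z})$, and $H^{\mathrm{ev}}(X;\mathbb{Q})=\mathbb{Q}[x]/(x^{n+1})$. The only odd Betti number which can be non-zero is $b_n(X)$. A complex manifold is spin$^c$, so $X$ has projective type. The normal bundle sequence gives
$$d=d_1\cdots d_r,\qquad\rho=n+1-\sum_{i=1}^r(d_i^2-1).$$

Only finitely many multidegrees satisfy $\sum_i(d_i-1)\leq n$, and these can be absorbed into the constant in a). For all other multidegrees the canonical bundle $\mathcal{O}_X(\sum_i(d_i-1)-n-1)$ has a non-zero section. Then $b_n(X)>0$, and so $\chi(X)=n+1-b_n(X)<n+1$.

Suppose that such an $X$ has a non-trivial smooth circle action. If all fixed points were isolated, Proposition \ref{structure} would give $\chi(X)=\chi(X^{S^1})=n+1$. So there is a fixed component of positive dimension. Theorem \ref{thm:B} now gives $|\rho|\lesssim\sqrt d$, which proves a).

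For b), let $1\leq r\leq3$ and let $d_1$ be the largest degree. By a), $d_1^2-1\leq Cd_1^{3/2}$. So $d_1$ is bounded in terms of $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

\begin{proof}
Let $M$ be a closed smooth manifold with $H^*(M;\mathbb{Z})=\mathbb{Z}[x]/(x^{n+1})$, where $\deg x=2$. Then $M$ is orientable, and it is spin$^c$ because $H^3(M;\mathbb{Z})=0$. So $M$ has projective type, $d=1$, and $p_1(M)=\rho x^2$ in integral cohomology with $\rho\in\mathbb{Z}$. If $M$ has a non-trivial smooth circle action with a non-isolated fixed point, then $|\rho|\leq C(n)$ by Theorem \ref{thm:B}.
\end{proof}

\end{document}
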